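\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{dfs}{Definition}[section]
\newtheorem{lms}[dfs]{Lemma}
\newtheorem{thms}[dfs]{Theorem}
\newtheorem{props}[dfs]{Proposition}
\newtheorem{rems}[dfs]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[$\mathcal{Z}$-stability for AH algebras by greedy packing]
{A short proof of $\mathcal{Z}$-stability for AH algebras by greedy packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof that an infinite dimensional unital simple AH algebra with no dimension growth is $\Z$-stable. The same argument covers slow dimension growth. Apart from the usual dimension drop criterion for $\Z$-stability, it uses only general position for maps between vector bundles and a counting inequality for cubes in $\R^m$.
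\end{abstract}

\maketitle

\section{Introduction}

A C$^*$-algebra $A$ is {\it $\Z$-stable} if $A\cong A\otimes\Z$, where $\Z$ is the Jiang--Su algebra \cite{JS}. This is the regularity hypothesis under which simple nuclear C$^*$-algebras are classified, and so one wants to verify it in examples by direct means. The simple approximately homogeneous (AH) algebras with no dimension growth are a basic test case. Their $\Z$-stability was first known as a consequence of the Elliott--Gong--Li classification \cite{EGL}.

Dadarlat, Phillips and Toms \cite{DPT} gave a proof which avoids classification and which also allows exponentially slow dimension growth. They excise point evaluations from the connecting maps and use them to assemble a continuous field of approximate commutants. They then invoke a structure theorem for continuous fields and an embedding theorem from \cite{DT}, which rests on the homotopy theory of representations of dimension drop algebras. Independently, Winter \cite{W1} proved $\Z$-stability for simple unital algebras of finite decomposition rank. The case of slow dimension growth was settled by combining Toms's computation of the Cuntz semigroup \cite{T} with Winter's theorem on pure algebras \cite{W2}.

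There are now other routes. Kessinger and Toms \cite{KT} obtain uniform property $\Gamma$ for AH algebras of subquadratic growth, using general position together with results of Vaccaro \cite{V} and Winter \cite{W2}. The Toms--Winter conjecture has been proved by OpenAI \cite{OAI} and by Thiel \cite{Th} together with Evington, Hua, Schafhauser, Seth, Tikuisis and White \cite{EHS}. To reach our theorem along these routes one establishes strict comparison, constructs central sequences in a tracial ultrapower, and returns to the norm by the method of Matui and Sato \cite{MS}.

The aim of this note is a proof which needs none of these tools. All the work is done by counting dimensions in the fibres of a single vector bundle, and slow dimension growth is handled at no extra cost. The only substantial result we quote is the standard criterion for $\Z$-stability in terms of dimension drop algebras, a form of which is also the starting point of \cite{DPT}.

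Finally, let us say what is borrowed. The plan of first finding a large, almost central order zero map and then absorbing its remainder is Winter's \cite{W1,W2}. Our Section~\ref{absorb} is a bare-hands commutative case of the second step, which is now usually phrased through property (SI) \cite{MS}. The general position lemma is a variant of a selection result in \cite{DNNP}, and the passage to a commutative domain adapts the corner argument of \cite{DPT}. The ingredient which we believe to be new is the packing argument of Section~\ref{pack}. Its use of many scales is in the spirit of Ornstein--Weiss quasi-tilings \cite{OW}, and it takes the place of the iterated constructions in central sequence algebras of \cite{W1,W2}.

\section{Preliminaries}

\subsection{Generalities}\label{gen}

We write $e_{\alpha\beta}$ for the matrix units of $\M_n$, $t_+$ for $\max(t,0)$, and $A_\infty$ for $\ell^\infty(A)/c_0(A)$. The criterion mentioned above is the following.

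\begin{props}\label{crit}
Let $A$ be a separable unital C$^*$-algebra. Suppose that for every $n\geq2$ there are a completely positive contractive order zero map $\psi:\M_n\to A_\infty\cap A'$ and $v\in A_\infty\cap A'$ with $v^*v=1-\psi(1)$ and $\psi(e_{11})v=v$. Then $A$ is $\Z$-stable.
\end{props}

This is the combination of \cite[Proposition 5.1]{RW}, which turns $(\psi,v)$ into a unital $*$-homomorphism from the dimension drop algebra $\mathrm{I}_{n,n+1}$, with \cite[Proposition 2.2]{TW}; see also \cite[Propositions 2.3 and 2.4]{W1}. By a diagonal argument, it is enough to find $\psi$ and $v$ in $A_\infty\cap F'$ for each finite self-adjoint subset $F$ of a dense $*$-subalgebra of $A$.

We will produce a completely positive contraction $\psi$ and an element $S$ satisfying, for all $x,x'\in\M_n$,
\begin{equation}\label{rel}
\begin{gathered}
\psi(x)\psi(x')=\psi(1)\psi(xx'),\\
\psi(e_{11})S=S,\qquad S^*S(1-\psi(1))=1-\psi(1).
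\end{gathered}
\end{equation}
Then $\psi$ has order zero, and $v=S(1-\psi(1))^{1/2}$ is as required.

\subsection{AH algebras}\label{AH}

An {\it AH algebra} is an inductive limit $A=\lim A_i$ with
\[
A_i=\bigoplus_{l=1}^{n_i}p_{i,l}(\mathrm{C}(X_{i,l})\otimes\mathcal{K})p_{i,l},
\]
where the $p_{i,l}$ are nonzero projections. As in \cite{DPT}, the $X_{i,l}$ are compact connected metric spaces of finite covering dimension. We say that $A$ has {\it no dimension growth} if the sequence can be chosen with $\sup_{i,l}\dim X_{i,l}<\infty$, and {\it slow dimension growth} if it can be chosen with $\liminf_i\max_l\,(\dim X_{i,l}/\rank p_{i,l})=0$.

Let $A$ be unital. Every nonzero projection in a summand of $A_i$ is full in that summand, so a projection which vanishes in $A$ is supported on summands which vanish in $A$. After deleting these summands and finitely many terms, we may therefore assume that the connecting maps are unital. We omit them from the notation.

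Suppose moreover that $A$ is simple and infinite dimensional. Then $A$ has a self-adjoint element with infinite spectrum. By approximation and functional calculus, for any $L$ some $A_i$ contains $L$ pairwise orthogonal positive elements which are nonzero in $A$. By simplicity they are all full in $A_j$ for large $j$, and then $\rank p_{j,l}\geq L$ for every $l$. Thus either of the two growth conditions gives a sequence with
\begin{equation}\label{sdg}
\liminf_{i\to\infty}\ \max_l\ \frac{\dim X_{i,l}+1}{\rank p_{i,l}}=0.
\end{equation}

\subsection{Commuting endomorphisms}\label{setting}

From here until Section~\ref{mainsec}, $Y$ is a compact metric space of dimension at most $d$, and $E$ is a Hermitian vector bundle of rank $N$ over $Y$. All bundles are Hermitian, and $\theta_k$ is the trivial bundle of rank $k$. We write $\End(E)$ for the C$^*$-algebra of bundle maps $E\to E$. The summands in Subsection~\ref{AH} have this form.

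Let $a=(a_1,\ldots,a_m)$ be a tuple of commuting self-adjoint elements of $\End(E)$, with joint spectrum $\mathrm{sp}(a)\subseteq\R^m$. For $U\subseteq\R^m$ and $y\in Y$, let $E_y(U)\subseteq E_y$ be the sum of the joint eigenspaces of $a(y)$ with eigenvalue in $U$. We give $\R^m$ the maximum norm, and a {\it cube} is an open cube with sides parallel to the axes.

Say that $T\in\End(E)$ has {\it propagation at most $\delta$} if $T(y)E_y(\{\xi\})\perp E_y(\{\xi'\})$ whenever $y\in Y$ and $\|\xi-\xi'\|>\delta$. Such operators form a linear space. The next estimate is familiar from coarse geometry.

\begin{lms}\label{comm}
If $T$ has propagation at most $\delta>0$, then $\|[a_\nu,T]\|\leq3\delta\|T\|$ for $\nu=1,\ldots,m$.
\end{lms}

\begin{proof}
Work in one fibre. Let $P_k$ be the spectral projection of $a_\nu$ for $[k\delta,(k+1)\delta)$, and put $a'=\sum_k(k+\frac12)\delta P_k$. Then $\|a_\nu-a'\|\leq\delta/2$. Since $P_kTP_{k'}=0$ for $|k-k'|\geq2$, we have $[a',T]=\delta\sum_kP_{k+1}TP_k-\delta\sum_kP_kTP_{k+1}$, and each of the two sums has norm at most $\|T\|$.
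\end{proof}

\subsection{General position}

The following lemma is our only use of the dimension of $Y$.

\begin{lms}\label{select}
Let $G$ be a bundle of rank $k$ over $Y$, let $h\in\End(E)$ be positive, let $z$ be a bundle map from $E$ to some other bundle, and let $\eta>0$. Suppose that for each $y\in Y$ the range of $h(y)$ contains a subspace of dimension at least $k+d$ on which $z(y)$ has norm at most $\eta$. Then there is an isometric bundle map $w:G\to E$ such that $\|zw\|\leq2\eta$ and each $w(y)$ takes values in the range of $h(y)$.
\end{lms}

\begin{proof}
Put $c=h(4\eta^2-z^*z)h$ and $b=hc_+$. Each $c(y)$ is positive definite on a subspace of dimension $k+d$, so $\rank c_+(y)\geq k+d$. A nonzero vector $\xi$ in the range of $c_+(y)$ satisfies $\|zh\xi\|<2\eta\|h\xi\|$. Hence $\rank b(y)\geq k+d$, and $z(y)$ has norm at most $2\eta$ on the range of $b(y)$. It suffices to find a bundle map $T:G\to E$ such that $bT$ is injective in every fibre, for then $w=bT|bT|^{-1}$ will do.

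Cover $Y$ by finitely many closed sets $Z$ over each of which $G$ is trivial and there are bundle maps $\iota:\theta_{k+d}\to E$ and $\pi:E\to\theta_{k+d}$ with $\pi b\iota=1$. We show that for each $Z$, those $T$ for which $\pi bT$ is injective at every point of $Z$ form an open dense set. Any $T$ in the intersection of these sets is then as required.

Sections extend from closed sets, so the bounded linear map $T\mapsto\pi bT|_Z$ is onto $\mathrm{C}(Z,\M_{k+d,k})$, and is therefore open. In this space the functions of rank $k$ everywhere form an open set, and it remains to see that they are dense. Using a partition of unity of order at most $d+1$, approximate a given function by one with values in a finite union $P$ of real affine subspaces of dimension at most $d$. The matrices of rank less than $k$ form a finite union $\Sigma$ of submanifolds of real codimension at least $2(d+1)$. Hence the difference set $\Sigma-P$ has measure zero. Adding a small constant from its complement gives a function of rank $k$ everywhere.
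\end{proof}

\section{Some remarks on strategy}

After a Morita equivalence, the elements with which we must almost commute form a tuple $a$ as in Subsection~\ref{setting}, with $N$ much larger than $d$. If $Y$ is a point, we can cut $\R^m$ into small cubes and split an orthonormal basis of each spectral subspace into $n$-tuples. This gives an almost central copy of $\M_n$ which misses only a few vectors. Over a general base the eigenvalues move with $y$, and at some points most of them may lie on the walls of any given subdivision. In \cite{DPT} the subdivision is allowed to depend on $y$, and the difficulty is to reconcile the local choices.

We use no subdivision. Instead we fix a finite list of overlapping cubes of many sizes and run through it from the smallest to the largest. In each cube we take as many new orthonormal $n$-tuples as a dimension count allows. That count is an explicit continuous function of $y$, so the tuples can be faded in and out, and Lemma~\ref{select} supplies them at a cost of $O(d+n)$ dimensions per cube. The list does not depend on $E$, so the total cost is negligible.

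The process nearly exhausts every fibre, for the following reason. At a given $y$, some size of cube contributes only a small fraction of $N$. The cubes of that size must then have been nearly filled already, by vectors from much smaller cubes, and most cubes of that size have no given small cube on their boundary.

What is left over has small rank. By simplicity there is room for a copy of it under $\psi(e_{11})$ near every point of the spectrum, and patching these copies together gives $S$.

\section{Packing localised frames}\label{pack}

We begin with the counting inequality.

\begin{lms}\label{cubes}
Let $W\subseteq\R^m$ be bounded and let $\delta,\epsilon>0$. There are cubes $U_1,\ldots,U_r$ of side at most $\delta$, and continuous functions $h_i:\R^m\to[0,1]$ vanishing outside $U_i$, with the following property. If $\mu$ is a positive measure of mass $N$ on $W$, and $d,g_1,\ldots,g_r\geq0$ satisfy
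\begin{equation}\label{sat}
\int h_i\,d\mu\ \leq\ d+\sum_{l\leq i,\ U_l\cap U_i\neq\emptyset}g_l\qquad(i=1,\ldots,r),
\end{equation}
then $g_1+\cdots+g_r\geq(1-\epsilon)N-rd$.
\end{lms}

\begin{proof}
Choose an integer $M\geq2$ so large that $\kappa=(1+2/M)^m+3^m/M$ satisfies $1/\kappa\geq1-\epsilon$. After rescaling we may assume that $\delta=M^M$. For $k=1,\ldots,M$, a cube of {\it level $k$} is one of the form $p+(0,M^k)^m$ with $p\in\mathbb{Z}^m$. Let $U_1,\ldots,U_r$ list all such cubes which meet $W$, in order of nondecreasing level. The functions $\chi_p(\xi)=\prod_\nu(1-|\xi_\nu-p_\nu|)_+$, $p\in\mathbb{Z}^m$, form a partition of unity. Put $h_i=\sum_{p\in U_i\cap\mathbb{Z}^m}\chi_p$.

Each lattice point lies in $(M^k-1)^m$ cubes of level $k$, so the $h_i$ of level $k$ add up to $(M^k-1)^m$ on $W$. A cube of level $k'$ meets $(M^k+M^{k'}-1)^m$ cubes of level $k$, and
\[
\frac{M^k+M^{k'}-1}{M^k-1}\leq1+2M^{k'-k}.
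\]
Let $\Gamma$ be the sum of all the $g_i$, and $\Gamma_k$ the sum of those of level $k$. Choose $k$ with $\Gamma_k\leq\Gamma/M$. Summing \eqref{sat} over the cubes of level $k$ and dividing by $(M^k-1)^m$ gives
\[
N\leq rd+(1+2/M)^m\sum_{k'<k}\Gamma_{k'}+3^m\Gamma_k\leq rd+\kappa\Gamma.\qedhere
\]
\end{proof}

\begin{props}\label{frames}
Let $W\subseteq\R^m$ be bounded, let $n\in\mathbb{N}$, and let $\delta,\epsilon>0$. There is a constant $C$ with the following property. Let $Y$, $E$ and $a$ be as in Subsection~\ref{setting}, with $\mathrm{sp}(a)\subseteq W$ and $N\geq C(d+1)$. Then there are a finite set $\Lambda$ and, for $\lambda\in\Lambda$, cubes $U_\lambda$ of side at most $\delta$ and continuous functions $\omega_\lambda:Y\to[0,1]$, such that:
\begin{enumerate}
\item[(i)] for each $y$, the set $\Lambda_y=\{\lambda:\omega_\lambda(y)=1\}$ has at least $(1-\epsilon)N/n$ elements;
\item[(ii)] for every $\eta>0$ there are bundle maps $v_\lambda:\theta_n\to E$ such that $v_\lambda(y)$ takes values in $E_y(U_\lambda)$, and
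\[
v_\lambda^*v_\lambda=\omega_\lambda1_n,\qquad\|v_{\lambda'}^*v_\lambda\|\leq\eta\quad(\lambda'\neq\lambda).
\]
\end{enumerate}
\end{props}

\begin{proof}
Take $U_i$ and $h_i$, $i=1,\ldots,r$, from Lemma~\ref{cubes} with $\epsilon/2$ in place of $\epsilon$, and put $C=4nr/\epsilon$. Write $l\prec i$ if $l<i$ and $U_l\cap U_i\neq\emptyset$. Define continuous functions $g_i:Y\to[0,N]$ recursively by
\begin{equation}\label{greedy}
g_i(y)=\Big(\Tr h_i(a(y))-d-\sum_{l\prec i}g_l(y)\Big)_+ ,
\end{equation}
where $\Tr$ is the unnormalised trace. Let $\Lambda=\{1,\ldots,r\}\times\{1,\ldots,N\}$, ordered lexicographically, and for $\lambda=(i,t)$ put
\[
U_\lambda=U_i,\qquad\omega_\lambda=\min\big(1,(g_i/n-t)_+\big).
\]
For fixed $i$ and $y$, at most $g_i(y)/n$ of the numbers $\omega_{(i,t)}(y)$ are nonzero, and at least $g_i(y)/n-2$ of them are equal to $1$.

By \eqref{greedy}, the numbers $g_i(y)$ satisfy \eqref{sat} for the measure which counts the joint eigenvalues of $a(y)$ with multiplicity. Therefore
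\[
n|\Lambda_y|\geq\sum_i(g_i(y)-2n)\geq(1-\epsilon/2)N-r(d+2n)\geq(1-\epsilon)N,
\]
which is (i).

For (ii) we construct the $v_\lambda$ in order. Let $\lambda=(i,t)$, and let $z$ be the column with entries $v_{\lambda'}^*$, $\lambda'<\lambda$. Consider a point $y$ of the closed set $Z=\{g_i\geq nt\}$. The range of $h_i(a(y))$ lies in $E_y(U_i)$, and by \eqref{greedy} its dimension is at least
\[
\Tr h_i(a(y))\geq nt+d+\sum_{l\prec i}g_l(y).
\]
If $U_{\lambda'}\cap U_i=\emptyset$, then $v_{\lambda'}(y)^*$ vanishes on $E_y(U_i)$. The remaining entries of $z(y)$ have total rank at most $n(t-1)+\sum_{l\prec i}g_l(y)$. So $z(y)$ vanishes on a subspace of the range of $h_i(a(y))$ of dimension at least $n+d$.

Lemma~\ref{select}, applied over $Z$, now gives an isometry $w:\theta_n|_Z\to E|_Z$ with values in the spaces $E_y(U_i)$ and with $\|zw\|\leq\eta$. Put $v_\lambda=\omega_\lambda^{1/2}w$ on $Z$ and $v_\lambda=0$ elsewhere. This is continuous because $\omega_\lambda$ vanishes on $\{g_i\leq nt\}$.
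\end{proof}

\section{Absorbing the remainder}\label{absorb}

The goal of this section is to solve \eqref{rel} approximately in $\End(E)$ by operators of small propagation.

\begin{props}\label{local}
Let $n\geq2$, let $0<\rho\leq1$, and let $W_1,\ldots,W_J\subseteq\R^m$ be cubes of side $\delta$. There is a constant $C$ with the following property. Let $Y$, $E$ and $a$ be as in Subsection~\ref{setting}, and suppose that $N\geq C(d+1)$, that $\mathrm{sp}(a)\subseteq\bigcup_sW_s$, and that
\[
\dim E_y(W_s)\geq\rho N\qquad(y\in Y,\ s=1,\ldots,J).
\]
Then for every $\zeta>0$ there are a completely positive map $\psi:\M_n\to\End(E)$ and $S\in\End(E)$, both of norm at most $1+\zeta$, such that $S$ and every $\psi(x)$ have propagation at most $2\delta$, and the relations \eqref{rel} hold to within $\zeta$ for all contractions $x,x'\in\M_n$.
\end{props}

\begin{proof}
Put $\epsilon=\rho/(4nJ^2)$. Let $C\geq2/\epsilon$ be as in Proposition~\ref{frames} for $\bigcup_sW_s$, $n$, $\delta$ and $\epsilon$. Put $k=\lceil J\epsilon N\rceil+d$, and note that
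\begin{equation}\label{room}
Jk+d\leq J^2\epsilon N+2J(d+1)\leq2J^2\epsilon N\leq(\rho-\epsilon)N/n .
\end{equation}
In particular $k<N$. Take $\Lambda$, $U_\lambda$ and $\omega_\lambda$ from Proposition~\ref{frames}, and then take the $v_\lambda$ for a small $\eta>0$. We write $\approx$ for equality up to an error whose norm is at most $\eta$ times a constant depending only on $|\Lambda|$, $n$ and $J$. As $\Lambda$ does not depend on $\eta$, it is enough to obtain the norm bounds and the relations up to such errors.

{\it The map $\psi$.} Define
\[
\psi(x)=\sum_{\lambda\in\Lambda}v_\lambda xv_\lambda^*,\qquad b=1-\psi(1).
\]
Each $\psi(x)$ has propagation at most $\delta$. The row $V=(v_\lambda)_{\lambda\in\Lambda}$ satisfies $V^*V\approx\mathrm{diag}(\omega_\lambda1_n)\leq1$, which gives the bound on $\|\psi\|=\|VV^*\|$. For contractions $x$ and $x'$ we have $\psi(x)v_\lambda\approx\omega_\lambda v_\lambda x$, and hence
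\[
\psi(x)\psi(x')\approx\sum_\lambda\omega_\lambda v_\lambda xx'v_\lambda^*\approx\psi(1)\psi(xx').
\]

Fix $y\in Y$ and let $V_y$ be the row $(v_\lambda(y))_{\lambda\in\Lambda_y}$. Then $V_y^*V_y\approx1$, so we may assume that $V_y$ is bounded below by $1/2$. Moreover $\psi(x)V_y\approx V_y(1\otimes x)$. Let $W_s^+$ be the cube of side $3\delta$ concentric with $W_s$. We record two consequences.
\begin{enumerate}
\item[(a)] There is a subspace $H_y\subseteq E_y$ of codimension at most $\epsilon N$ on which $b\approx0$.
\item[(b)] For each $s$ there is a subspace $H_{y,s}\subseteq E_y(W_s^+)$ of dimension at least $Jk+d$ on which $1-\psi(e_{11})\approx0$.
\end{enumerate}
For (a), take the range of $V_y$. For (b), consider the $\lambda\in\Lambda_y$ with $U_\lambda\cap W_s=\emptyset$. The columns of the corresponding $v_\lambda(y)$ are linearly independent and orthogonal to $E_y(W_s)$, so there are at most $(1-\rho)N/n$ such $\lambda$. At least $(\rho-\epsilon)N/n$ indices $\lambda\in\Lambda_y$ remain, and they satisfy $U_\lambda\subseteq W_s^+$. Let $H_{y,s}$ be the span of the first columns of their $v_\lambda(y)$, and use \eqref{room}.

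{\it A projection carrying the remainder.} Choose continuous functions $f_s:\R^m\to[0,1]$, vanishing outside $W_s$, with $\sum_sf_s^2=1$ on $\mathrm{sp}(a)$. We write $f_s$ also for $f_s(a)$. By (a), all the operators $bf_s$ are $\approx0$ on the subspace $\bigcap_sf_s(y)^{-1}(H_y)$, whose dimension is at least $N-J\epsilon N\geq(N-k)+d$. Apply Lemma~\ref{select} with $h=1$ and with $z$ the column of the $bf_s$. We obtain an isometry $u:\theta_{N-k}\to E$ with $bf_su\approx0$ for all $s$. The projection $q=1-uu^*$ has rank $k$ and satisfies
\begin{equation}\label{carry}
qf_sb\approx f_sb\qquad(s=1,\ldots,J).
\end{equation}

{\it The element $S$.} We choose successively isometries $w_1,\ldots,w_J:qE\to E$ such that $w_s(y)$ takes values in $E_y(W_s^+)$ and
\[
\psi(e_{11})w_s\approx w_s,\qquad w_{s'}^*w_s\approx0\quad(s'<s).
\]
To find $w_s$, apply Lemma~\ref{select} with $z$ the column with entries $1-\psi(e_{11})$ and $w_1^*,\ldots,w_{s-1}^*$, and with $h$ obtained by applying to $a$ a nonnegative continuous function which is nonzero exactly on $W_s^+$. The hypothesis of the lemma holds by (b), since the vectors of $H_{y,s}$ annihilated by $w_1^*,\ldots,w_{s-1}^*$ form a space of dimension at least $Jk+d-(J-1)k=k+d$. Put
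\[
S=\sum_{s=1}^Jw_sqf_s .
\]
The $s$th term vanishes on $E_y(W_s)^\perp$ and takes values in $E_y(W_s^+)$, so $S$ has propagation at most $2\delta$. Clearly $\psi(e_{11})S\approx S$. Also $S^*S\approx\sum_sf_sqf_s\leq1$, which gives the bound on $\|S\|$. Finally, \eqref{carry} gives $S^*Sb\approx\sum_sf_s^2b=b$.
\end{proof}

\section{The main result}\label{mainsec}

\begin{thms}\label{main}
Let $A$ be an infinite dimensional unital simple AH algebra with no dimension growth or, more generally, with slow dimension growth. Then $A\cong A\otimes\Z$.
\end{thms}

\begin{proof}
Write $A=\lim A_i$ with unital connecting maps, in such a way that \eqref{sdg} holds. Fix $n\geq2$, an index $i$, and a finite self-adjoint set $F\subseteq A_i$ containing $1$. By Subsection~\ref{gen}, it suffices to solve \eqref{rel} in $A_\infty\cap F'$ with $\psi$ a completely positive contraction.

We first replace $F$ by a commuting family. The algebra $A_i$ consists of the endomorphisms of a bundle $P$ over $\bigsqcup_lX_{i,l}$. Choose $t$ sections which span every fibre of $P$. Together they form a nowhere vanishing section of $P^{\oplus t}$, and so define a rank one projection $e\in\M_t(A_i)$. The corner $e\M_t(A_i)e$ is commutative. Since $e$ is full, there are rows $x_1,\ldots,x_R\in\M_{1,t}(A_i)e$ with $\sum_\alpha x_\alpha x_\alpha^*=1$. Put
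\[
D_j=e\M_t(A_j)e\quad(j\geq i),\qquad D=e\M_t(A)e=\lim D_j .
\]
Let $a=(a_1,\ldots,a_m)$ list the real and imaginary parts of the elements $x_\alpha^*fx_\beta\in D_i$, where $f\in F$ and $1\leq\alpha,\beta\leq R$. For $T\in D_\infty\cap\{a_1,\ldots,a_m\}'$, put $\Theta(T)=\sum_\alpha x_\alpha Tx_\alpha^*\in A_\infty$. If $T'$ is another such element and $f\in F$, then
\[
\Theta(T)f\Theta(T')=\sum_{\alpha,\beta}x_\alpha T(x_\alpha^*fx_\beta)T'x_\beta^*=f\Theta(TT').
\]
Taking first $f=1$ and then $T'=e$, we see that $\Theta$ is a unital $*$-homomorphism into $A_\infty\cap F'$. It is therefore enough to solve \eqref{rel} in $D_\infty\cap\{a_1,\ldots,a_m\}'$.

The algebra $D$ is simple and unital. The $l$th summand of $D_j$ is $\End(E)$ for a bundle $E$ over $X_{j,l}$, and the rank $N$ of $E$ is at least $\rank(p_{j,l})/R$ because $\sum_\alpha x_\alpha ex_\alpha^*=1$. Hence \eqref{sdg} holds for the sequence $(D_j)$ as well.

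Let $\delta>0$. Cover the joint spectrum of $a$ in $D$ by cubes $W_1,\ldots,W_J$ of side $\delta$, each of which meets it. Let $\varphi_s\geq0$ be a continuous function on $\R^m$ which is nonzero exactly on $W_s$. In $D$, the sum $\sum_s\varphi_s(a)$ is invertible and each $\varphi_s(a)$ is nonzero. By simplicity there are $L\in\mathbb{N}$ and $c_{s,1},\ldots,c_{s,L}\in D$ such that $\sum_\beta c_{s,\beta}\varphi_s(a)c_{s,\beta}^*$ is invertible for every $s$. After a small perturbation, the $c_{s,\beta}$ come from a finite stage, and all of these sums are invertible in $D_j$ for every sufficiently large $j$. In each summand $\End(E)$ of such a $D_j$ we then have
\[
\mathrm{sp}(a)\subseteq\bigcup_sW_s,\qquad\dim E_y(W_s)=\rank\varphi_s(a(y))\geq N/L .
\]

Let $C$ be the constant of Proposition~\ref{local} for these cubes and $\rho=1/L$. By \eqref{sdg}, we can choose such a $j$ with $N\geq C(\dim X_{j,l}+1)$ in every summand of $D_j$. Apply Proposition~\ref{local} with $\zeta=\delta$ in each summand, take the direct sum, and map it into $D$. We obtain a completely positive map $\psi_\delta:\M_n\to D$ and $S_\delta\in D$, of norm at most $1+\delta$, which satisfy \eqref{rel} to within $\delta$ for contractions $x,x'$. By Lemma~\ref{comm}, the commutators of each $a_\nu$ with $S_\delta$ and with $\psi_\delta(x)$, $\|x\|\leq1$, have norm at most $6\delta(1+\delta)$. Letting $\delta$ run through $1,\frac12,\frac13,\ldots$ gives a completely positive contraction $\psi$ and an element $S$ which solve \eqref{rel} in $D_\infty\cap\{a_1,\ldots,a_m\}'$.
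\end{proof}

\begin{rems}{\rm
Exponentially slow dimension growth, in the sense of \cite{DPT}, provides a sequence with $\liminf_i\max_l\,(2^{\dim X_{i,l}}/\rank p_{i,l})=0$. This implies \eqref{sdg}, so Theorem~\ref{main} contains both the main theorem of \cite{DPT} and the extension given there. The reason that a linear bound suffices here is that the cubes of Lemma~\ref{cubes} are chosen in the spectrum of the domain, independently of $Y$. The dimension of $Y$ enters only through the term $d$ in Lemma~\ref{select}, which is lost a fixed number of times.}
\end{rems}

\begin{thebibliography}{99}

\bibitem{DNNP} M. Dadarlat, G. Nagy, A. N\'emethi and C. Pasnicu, {\it Reduction of topological stable rank in inductive limits of C$^*$-algebras}, Pacific J. Math. {\bf 153} (1992), 267--276.

\bibitem{DPT} M. Dadarlat, N. C. Phillips and A. S. Toms, {\it A direct proof of $\Z$-stability for AH algebras of bounded topological dimension}, arXiv:0806.2855.

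\bibitem{DT} M. Dadarlat and A. S. Toms, {\it A universal property for the Jiang--Su algebra}, arXiv:0707.4050.

\bibitem{EGL} G. A. Elliott, G. Gong and L. Li, {\it On the classification of simple inductive limit C$^*$-algebras, II: The isomorphism theorem}, Invent. Math. {\bf 168} (2007), 249--320.

\bibitem{EHS} S. Evington, S. Hua, C. Schafhauser, A. Seth, A. Tikuisis and S. White, {\it Regular simple nuclear C$^*$-algebras}, arXiv:2610.09390.

\bibitem{JS} X. Jiang and H. Su, {\it On a simple unital projectionless C$^*$-algebra}, Amer. J. Math. {\bf 121} (1999), 359--413.

\bibitem{KT} E. Kessinger and A. S. Toms, {\it Subquadratic growth and uniform property $\Gamma$}, arXiv:2607.23817.

\bibitem{MS} H. Matui and Y. Sato, {\it Strict comparison and $\Z$-absorption of nuclear C$^*$-algebras}, Acta Math. {\bf 209} (2012), 179--196.

\bibitem{OAI} OpenAI, {\it Tracial projection methods and uniform property $\Gamma$}, preprint, September 2026, \texttt{github.com/openai/math}.

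\bibitem{OW} D. S. Ornstein and B. Weiss, {\it Entropy and isomorphism theorems for actions of amenable groups}, J. Analyse Math. {\bf 48} (1987), 1--141.

\bibitem{RW} M. R{\o}rdam and W. Winter, {\it The Jiang--Su algebra revisited}, J. Reine Angew. Math. {\bf 642} (2010), 129--155.

\bibitem{Th} H. Thiel, {\it Ranks of operators and pureness of C$^*$-algebras}, arXiv:2610.06761.

\bibitem{T} A. S. Toms, {\it K-theoretic rigidity and slow dimension growth}, Invent. Math. {\bf 183} (2011), 225--244.

\bibitem{TW} A. S. Toms and W. Winter, {\it $\Z$-stable ASH algebras}, Canad. J. Math. {\bf 60} (2008), 703--720.

\bibitem{V} A. Vaccaro, {\it Stable rank one, tracial local homogeneity and uniform property $\Gamma$}, arXiv:2604.24682.

\bibitem{W1} W. Winter, {\it Decomposition rank and $\Z$-stability}, Invent. Math. {\bf 179} (2010), 229--301.

\bibitem{W2} W. Winter, {\it Nuclear dimension and $\Z$-stability of pure C$^*$-algebras}, Invent. Math. {\bf 187} (2012), 259--342.

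\end{thebibliography}

\end{document}
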